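\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fz}{\mathfrak z}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title{A Converse to Rational Growth in Virtually Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Evetts proved that the conjugacy growth series of a finitely generated virtually abelian group, and the relative growth series of its subgroups, are rational for every weighted generating set. We show that these properties characterise virtually abelian groups. A group of polynomial growth has rational conjugacy growth series for every generating set if and only if it is virtually abelian. With weights allowed, the same holds for nilpotent-by-cyclic groups, Coxeter groups and closed $3$-manifold groups. Conjugacy and relative growth series together characterise virtually abelian groups among all finitely generated linear groups and all finitely generated solvable groups.
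\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Whether a growth series is rational can depend on the generating set \cite{Stoll}, and few groups are known to have rational series for every choice. Benson \cite{Benson} showed that virtually abelian groups have this property for the standard growth series. Evetts \cite{Evetts} extended this to their conjugacy, coset and relative growth series, and his results have since been extended to rational subsets \cite{CE} and to twisted conjugacy classes \cite{EL}. All of these theorems assume that the group is virtually abelian. In this paper we show that, in several large classes of groups, the assumption is necessary.

Let $S$ be a finite set generating a group $G$ as a monoid, with a weight function $\omega\colon S\to\N_+$. Write $B_S(n)$ for the set of elements represented by words of total weight at most $n$. Let $c_S(n)$ be the number of conjugacy classes meeting $B_S(n)$, and for a subgroup $H\leq G$ let $\gamma_{H,S}(n)=|H\cap B_S(n)|$. The \emph{conjugacy growth series} of $G$ and the \emph{relative growth series} of $H$ are
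\[
\sum_{n\geq0}c_S(n)z^n\qquad\text{and}\qquad\sum_{n\geq0}\gamma_{H,S}(n)z^n .
\]
The strict versions of these series are obtained by multiplying by $1-z$. By Theorems A and C of \cite{Evetts}, both series are rational for every $S$, $\omega$ and $H$ when $G$ is virtually abelian.

It was conjectured in \cite{Evetts} and \cite{CEH} that a finitely presented group which is not virtually abelian has transcendental conjugacy growth series for every generating set. The evidence includes non-elementary hyperbolic groups \cite{AC} and relatively hyperbolic groups \cite{GY}, and the groups $BS(1,k)$ with their standard generators \cite{CEH}. For groups of polynomial growth less has been published. Babenko \cite{Babenko} found that the Heisenberg group has conjugacy growth $n^2\log n$. Evetts \cite{EvettsHeis} computed the conjugacy growth of class two groups with infinite cyclic derived subgroup, and of their finite extensions, and deduced transcendence in the cases where a logarithm appears. Vandeputte \cite{Vandeputte} has recently proved irrationality for the higher Heisenberg groups. These are the closest predecessors of our first result, which applies to every group of polynomial growth, with no restriction on the nilpotency class or the finite extension.

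\begin{theoremalpha}[See Theorem \ref{thm:nilp}]\label{A}
A finitely generated virtually nilpotent group has rational conjugacy growth series with respect to every finite generating set if and only if it is virtually abelian. If it is not virtually abelian, there is a finite symmetric generating set, with all weights equal to $1$, for which the series has the unit circle as a natural boundary.
\end{theoremalpha}

The corresponding statement for standard growth is false, since the Heisenberg group has rational standard growth series for every generating set \cite{DS}. Combined with \cite{BC} and \cite{BCLM}, Theorem \ref{A} shows that a finitely generated linear or virtually solvable group is virtually abelian if and only if $c_S$ is eventually quasi-polynomial for every $S$ (Corollary \ref{cor:qp}).

A rational series may of course have exponentially growing coefficients, so groups of exponential growth need a separate argument. Here we make use of the weights. Recall that a group is \emph{large} if some finite index subgroup maps onto a non-abelian free group.

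\begin{theoremalpha}[See Theorem \ref{thm:affine} and Corollary \ref{cor:classes}]\label{B}
Let $G$ be a finitely generated group which is large, or virtually nilpotent-by-cyclic, or virtually solvable and linear in positive characteristic, or a Coxeter group, or the fundamental group of a closed $3$-manifold. Then $G$ has rational conjugacy growth series with respect to every finite weighted generating set if and only if it is virtually abelian.
\end{theoremalpha}

Some hypothesis on $G$ is needed, because there are infinite finitely generated groups with two conjugacy classes \cite{Osin}. If both conclusions of \cite{Evetts} are used, the Tits alternative is hypothesis enough.

\begin{theoremalpha}[See Theorem \ref{thm:full}]\label{C}
Let $G$ be a finitely generated group which is virtually solvable or contains a non-abelian free subgroup, for instance any finitely generated linear group. Then $G$ is virtually abelian if and only if, for every finite weighted generating set, the conjugacy growth series of $G$ and the relative growth series of all subgroups of $G$ are rational.
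\end{theoremalpha}

These results have two limitations. They produce a generating set with irrational series, and, unlike the results above for particular groups, they make no claim about the other generating sets. Also, we have not been able to remove relative growth from Theorem \ref{C}. Remark \ref{rem:open} describes the obstacle for solvable groups.

We never estimate the conjugacy growth of $G$ itself. Instead we construct two generating sets whose balls differ only in an explicit set of elements, and show that the \emph{difference} of the two series is irrational. The explicit set lies over a face of a polytope in the abelianisation of a finite index subgroup; Bodart \cite{Bodart} used such faces to study geodesic growth. The irrationality then comes from one of three familiar counts: sums of greatest common divisors as in \cite{Babenko,EvettsHeis}, cyclic words as in \cite{Rivin,AC}, or words with exponent sum zero as in \cite{PS}. The use of affine groups to distinguish conjugacy classes follows Breuillard and Cornulier \cite{BC}.

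\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Throughout, $G$ is finitely generated. A weighted generating set is \emph{symmetric} if it is closed under inversion and inversion preserves weights. If no weights are mentioned, they all equal $1$. We allow $1\in S$, which has no effect on the balls; when all weights are $1$ it gives $B_S(n)=S^n$. For subsets $Y,Y'\subseteq G$, we write $YY'$ and $Y^n$ for product sets and $Y^{-n}$ for $(Y^{-1})^n$. The number of conjugacy classes of $G$ meeting $Y$ is denoted $\kappa(Y)$.

If $N$ is a normal subgroup of finite index, then a conjugacy class of $G$ contained in $N$ is a union of at most $[G:N]$ conjugacy classes of $N$.

\subsection{Irrational series}

Rationality is preserved by taking differences and partial sums, by changing finitely many coefficients, and by replacing the coefficients in a residue class by zero. A series with polynomially bounded integer coefficients is rational if and only if its coefficients are eventually quasi-polynomial (see \cite[Section 2]{EvettsHeis}). If such a series is not rational, then the unit circle is its natural boundary, by the P\'olya--Carlson theorem \cite{Carlson}.

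\begin{lemma}\label{lem:series}
Let $f\colon\N\to\N$. The series $F(z)=\sum f(n)z^n$ is not rational in either of the following cases:
\begin{enumerate}
\item\label{item:log} $f(n)\asymp n^2\log n$;
\item\label{item:exp} $f(n)=o(2^n)$ and $\limsup f(n)^{1/n}=2$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first case $F(x)\asymp(1-x)^{-3}\log\frac1{1-x}$ as $x\uparrow1$, whereas a non-zero rational function is comparable to an integer power of $1-x$. In the second case the radius of convergence is $1/2$, so if $F$ were rational it would have a pole $z_0$ with $|z_0|=1/2$. But $|F(xz_0)|\leq\sum f(n)2^{-n}x^n=o\bigl((1-x)^{-1}\bigr)$ as $x\uparrow1$.
\end{proof}

\subsection{Invariant norms}\label{sec:norms}

Let $N$ be a normal subgroup of finite index in $G$, let $V=(N/[N,N])\otimes\R$, and write $\bar g\in V$ for the image of $g\in N$. The group $G$ acts on $V$ by conjugation, through the finite group $G/N$. Choose a finite, symmetric, $G$-invariant set of rational vectors spanning $V$, and let $\|\cdot\|$ be the norm whose unit ball is its convex hull. For $g\in N$ put $\|g\|=\|\bar g\|$. This function is subadditive and invariant under conjugation by $G$.

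\begin{lemma}\label{lem:norm}
For each finite set $W\subseteq G$ there is a constant $M_0$ with the following property. If $s_1,\ldots,s_n\in W\cup N$ and $s_1\cdots s_n\in N$, then
\[
\|s_1\cdots s_n\|\leq M_0\cdot\#\{i\mid s_i\in W\}+\sum_{s_i\notin W}\|s_i\|.
\]
\end{lemma}
\begin{proof}
Fix a transversal for $N$ containing $1$, and let $r_i$ represent the coset $Ns_1\cdots s_i$, so that $r_0=r_n=1$. Then $s_1\cdots s_n$ is the product of the elements $r_{i-1}s_ir_i^{-1}\in N$. If $s_i\in N$ then $r_i=r_{i-1}$, and the $i$th factor has norm $\|s_i\|$. If $s_i\in W$, the $i$th factor lies in a finite set depending only on $W$ and the transversal. Let $M_0$ bound the norm on that set.
\end{proof}

\subsection{Isolating a face}

The next proposition is our tool for groups of exponential growth.

\begin{definition}
Elements $a,b\in N$ are \emph{aligned} if there is $\rho>0$ with
\[
\|\bar a\|=\|\bar b\|=\rho,\qquad\|\bar a+\bar b\|=2\rho,\qquad\|\bar a-\bar b\|<2\rho .
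\]
\end{definition}

By convexity, the first two conditions imply that $\|i\bar a+j\bar b\|=(i+j)\rho$ for all $i,j\geq0$. Call $n$ \emph{admissible} if $n>6$ and $6\nmid n$. The modulus $6$ is chosen so that all large prime powers, and infinitely many even numbers, are admissible.

\begin{proposition}\label{prop:isolate}
Let $a,b\in N$ be aligned, let $M$ be a sufficiently large integer, and put $T=\{a^M,b^M\}$. Then $G$ has finite symmetric weighted generating sets $S$ and $S'$ such that, for every admissible $n$,
\[
B_S(n)=B_{S'}(n)\sqcup T^n\sqcup T^{-n},
\]
and no element of $T^n\cup T^{-n}$ is conjugate to an element of $B_{S'}(n)$.
\end{proposition}
\begin{proof}
Let $W$ be a finite symmetric generating set containing $1$, let $M_0$ be given by Lemma \ref{lem:norm}, and suppose that $M\rho>M_0$. The sets $W$, $T$ and $T^{-1}$ are then pairwise disjoint. Let $S$ be their union, with all weights $1$. Call a word over $S$ \emph{pure} if all its letters lie in $T$ or all lie in $T^{-1}$, and \emph{mixed} otherwise.

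A \emph{tile} is a word over $S$ of length $6$, or a mixed word of length between $7$ and $11$. Let $S'$ be the set of elements represented by tiles, each weighted by the length of its shortest tile. This is a symmetric weighted generating set.

We claim that, for admissible $n$, the ball $B_{S'}(n)$ consists of the elements represented by mixed words of length $n$. An element of $B_{S'}(n)$ is represented by a concatenation of tiles of total length at most $n$. If the length is less than $n$, padding with the letter $1$ gives a mixed word of length $n$. If it equals $n$, then some tile has length other than $6$, so the word is already mixed.

Conversely, take a mixed word of length $n=6k+r$, where $k\geq1$ and $1\leq r\leq5$. Consider the subwords in positions $6i+1,\ldots,6i+6+r$, for $0\leq i<k$. They cover the word, and consecutive ones overlap, so one of them is mixed. This subword is a tile, and what lies on either side of it splits into tiles of length $6$. This proves the claim.

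Every conjugate of an element of $T^n\cup T^{-n}$ lies in $N$ and has norm $nM\rho$. On the other hand, a mixed word of length $n$ representing an element of $N$ has smaller norm. If the word has a letter in $W$, this follows from Lemma \ref{lem:norm}. If not, it has two adjacent letters, one in $T$ and one in $T^{-1}$, and their product has norm at most $M\|\bar a-\bar b\|<2M\rho$. Finally, $T^n$ and $T^{-n}$ are disjoint because every element of $T^{2n}$ has positive norm.
\end{proof}

\subsection{Affine representations}

For a field $K$, let $\Aff(K)$ be the group of maps $x\mapsto ux+r$ with $u\in K^\times$ and $r\in K$. We call $u$ the \emph{multiplier}. A map with $u\neq1$ has a unique fixed point.

A finitely generated subgroup $\Gamma\leq\Aff(K)$ fails to be virtually nilpotent if and only if it contains a non-trivial translation and an element whose multiplier has infinite order. Indeed, if either is missing then $\Gamma$ is virtually abelian. If both are present, then $\Gamma$ contains infinitely many translations, so every finite index subgroup contains elements of both kinds, and their iterated commutators are non-trivial.

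\begin{definition}
An \emph{affine representation} of $G$ is a homomorphism $\pi\colon N\to\Aff(K)$, where $N$ is a finite index normal subgroup of $G$, such that $\pi(N)$ is not virtually nilpotent. Its \emph{multiplier group} $\Lambda\leq K^\times$ consists of the multipliers of the elements of $\pi(N)$.
\end{definition}

The restriction of an affine representation to a smaller finite index normal subgroup is again one. We use the following result, which goes back to Groves \cite{Groves}.

\begin{theorem}[\cite{Breuillard}; see also \cite{BC}]\label{thm:Groves}
A finitely generated solvable group which is not virtually nilpotent has a finite index subgroup with a homomorphism to $\Aff(K)$, for some field $K$, whose image is not virtually nilpotent.
\end{theorem}

Passing to a normal core, we see that a finitely generated virtually solvable group which is not virtually nilpotent has an affine representation. A standard specialisation argument lets us control the field.

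\begin{lemma}\label{lem:global}
If $G$ has an affine representation over $K$, then it has one over a global field $K'$, whose multiplier group is a quotient of the original one. If $K$ has positive characteristic, so does $K'$.
\end{lemma}
\begin{proof}
After a change of coordinate, $\pi(N)$ contains $x\mapsto x+1$. Let $\alpha$ be a multiplier of infinite order, and let $R$ be the finitely generated ring generated by the coefficients of the elements of $\pi(N)$. It suffices to map $R$ to a global field so that $\alpha$ keeps infinite order.

Let $k$ be the subfield of $K$ generated by $\alpha$. The quotient of the finitely generated $k$-algebra $k[R]$ by a maximal ideal is a finite extension of $k$. This finishes the proof unless $K$ has characteristic zero and $\alpha$ is transcendental. In that case the image of $R$ lies in a finite ring extension of $\Z[\alpha,1/f]$, for some non-zero $f\in\Z[\alpha]$. Choose a prime $p$ not dividing $f$. Reduction modulo a prime ideal lying over $(p)$ maps $R$ into a finite extension of the rational function field $\F_p(\alpha)$.
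\end{proof}

An element of infinite order in the multiplicative group of a global field has absolute value different from $1$ at some place. By the product formula, it therefore has absolute value less than $1$ at some place. We normalise absolute values so that they satisfy the triangle inequality.

\section{Relative growth series}\label{sec:relative}

We give two obstructions to rational relative growth. The first is an elementary cardinality argument.

\begin{lemma}\label{lem:free}
If $G$ contains a non-abelian free group, then for every weighted generating set some subgroup of $G$ has irrational relative growth series.
\end{lemma}
\begin{proof}
There is a free subgroup with a basis $\{x_q\mid q\in\Q\}$. The subgroups $H_t=\langle x_q\mid q<t\rangle$, for $t\in\R$, form a strictly increasing chain, so their relative growth series are pairwise distinct. Only countably many series with integer coefficients are rational.
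\end{proof}

\begin{proposition}\label{prop:relative}
Suppose that $G$ has an affine representation $\pi\colon N\to\Aff(K)$ over a global field, whose multiplier group is not virtually cyclic. Then some subgroup of $G$ has irrational relative growth series with respect to some finite symmetric weighted generating set.
\end{proposition}
\begin{proof}
The multiplier group is an abelian quotient of $N$ of rank at least $2$, so $\dim V\geq2$. Choose a place $\nu$ at which some multiplier has absolute value different from $1$. The logarithm of the absolute value of the multiplier defines a non-zero linear functional $\psi$ on $V$.

The facets of the unit ball of $V$ are rational polytopes of positive dimension, and one of them has a non-empty relatively open subset on which $\psi<0$. Choose distinct rational points in this subset at distance less than $2$. After multiplication by a common positive integer they become the images of elements $a,b\in N$. These elements are aligned, $\bar a$ and $\bar b$ are linearly independent, and $\pi(a)$ and $\pi(b)$ are contractions at $\nu$. We may assume that their fixed points differ. Otherwise we conjugate $b$ by an element of $N$ acting as a non-trivial translation, which does not change $\bar b$.

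Fix a ball in $K$ containing both fixed points in its interior. For large $M$, the maps $\pi(a^M)$ and $\pi(b^M)$ send it to disjoint subsets of itself. Hence the $2^n$ words of length $n$ over $T=\{a^M,b^M\}$ represent distinct elements. Take $M$ also large enough for Proposition \ref{prop:isolate}, which provides $S$ and $S'$.

Choose a homomorphism $\mu\colon N\to\Z$ with $\mu(a)=-\mu(b)\neq0$, and let $H=\ker\mu$. A word over $T$ represents an element of $H$ exactly when it uses the two letters equally often. So for admissible even $n$,
\[
\gamma_{H,S}(n)-\gamma_{H,S'}(n)=2\binom{n}{n/2}\asymp\frac{2^n}{\sqrt n}.
\]
Let $f(n)$ be this difference for admissible even $n$, and $0$ for other $n$. If both relative growth series were rational then so would be $\sum f(n)z^n$, contrary to Lemma \ref{lem:series}\eqref{item:exp}.
\end{proof}

\section{Conjugacy growth series}\label{sec:conjugacy}

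\subsection{Virtually nilpotent groups}

In this subsection we prove the following. Together with \cite[Theorem C]{Evetts}, it gives Theorem \ref{A}.

\begin{theorem}\label{thm:nilp}
Let $G$ be finitely generated and virtually nilpotent, but not virtually abelian. Then $G$ has a finite symmetric generating set, with all weights $1$, for which the conjugacy growth series has the unit circle as a natural boundary.
\end{theorem}

To avoid weights, we replace the tiles of Proposition \ref{prop:isolate} by powers of a central element. Fix a torsion-free nilpotent normal subgroup $N$ of finite index in $G$. It is not abelian. We use the following facts about its rational Mal'cev Lie algebra $\fn$ (see \cite[Chapter 6]{Segal}).
\begin{itemize}
\item The additive group $L$ generated by $\log N$ is finitely generated, and every element of $\fn$ has a positive integer multiple in $\log N$.
\item Conjugation by $g\in N$ acts on $\fn$ as $\Ad g=\exp(\operatorname{ad}\log g)$, and preserves $L$.
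\item The logarithm identifies $V$ with $(\fn/[\fn,\fn])\otimes\R$.
\end{itemize}
Write $\fz$ for the centre of $\fn$. For $A\in\fn$, let $\|A\|$ be the norm of its image in $V$, as in Section \ref{sec:norms}.

\begin{lemma}\label{lem:AB}
There are $A,B\in\fn$ with $\|A\|=\|B\|=1$ and $\|A+B\|=2$, such that $[A,B]\neq0$ and $[\fn,B-A]\subseteq\fz$.
\end{lemma}
\begin{proof}
The vertices of a facet of the unit ball are rational and span $V$. Lift them to $\fn$. As $\fn$ is nilpotent, the lifts generate it as a Lie algebra. If $\fn$ has class $2$, take for $A$ and $B$ two lifts which do not commute. If $\fn$ has class $s\geq3$, choose a non-central element $X$ of the $(s-1)$st term of the lower central series. Then $X\in[\fn,\fn]$ and $[\fn,X]\subseteq\fz$. Take a lift $A$ with $[A,X]\neq0$, and put $B=A+X$.
\end{proof}

Fix such $A$ and $B$, and put $X=B-A$. Then $[A,B]=[A,X]$ is central and non-zero, and $A$ and $B$ are linearly independent modulo $\fz$. We now make the following choices, in order.

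\begin{enumerate}
\item Choose $m_0\geq1$ such that $Z=m_0[A,B]$ lies in $\log N$, and put $\zeta=\exp Z$. This is a non-trivial central element of $N$, and $\|\zeta\|=0$.
\item Since $G$ is residually finite, it has a finite index normal subgroup $N_0\leq N$ with $\zeta\notin N_0$. Let $q\geq2$ be the order of $\zeta$ modulo $N_0$, and put
\[
D=\{\zeta^i\mid |i|\leq q\},\qquad D'=\{\zeta^{-q},1,\zeta^q\}.
\]
\item Let $W_0$ be a finite symmetric generating set of $G$ containing $1$. Put $W=DW_0D$, and let $M_0$ be given by Lemma \ref{lem:norm} for this set.
\item Choose a multiple $M>M_0$ of $m_0$ such that $a=\exp(MA)$ and $b=\exp(MB)$ lie in $N_0$. Then $[a,b]=\zeta^e$ with $e=M^2/m_0$, and $\|a^ib^j\|=(i+j)M$ for $i,j\geq0$.
\end{enumerate}
With $E=\{a^{\pm1},b^{\pm1}\}$, define
\[
S=W\cup ED,\qquad S'=W\cup ED'.
\]
Since $\zeta$ commutes with $E$, these are symmetric generating sets, and $1\in S'\subseteq S$. Let $\delta(n)=c_S(n)-c_{S'}(n)$. This is the number of conjugacy classes which meet $S^n$ but not $(S')^n$.

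\begin{lemma}\label{lem:absorb}
A product of $n$ elements of $S$, at least one of which lies in $W$, belongs to $(S')^n$.
\end{lemma}
\begin{proof}
For every $m\geq0$, both $DD^m$ and $D(D')^m$ equal $\{\zeta^i\mid|i|\leq q(m+1)\}$. Since $W=DW_0D$ and $D$ commutes with $E$, it follows that
\[
W(ED)^m=W(ED')^m\qquad\text{and}\qquad(ED)^mW=(ED')^mW .
\]
The given product lies in a set $(ED)^{n_0}W(ED)^{n_1}W\cdots W(ED)^{n_k}$ with $k\geq1$ and $k+\sum n_i=n$. The first identity replaces $D$ by $D'$ in the blocks with exponents $n_1,\ldots,n_k$, and the second does so in the initial block.
\end{proof}

\begin{lemma}\label{lem:upper}
We have $\sum_{m\leq n}\delta(m)=O(n^2\log n)$.
\end{lemma}
\begin{proof}
Let $m\geq1$. By Lemma \ref{lem:absorb}, a class counted by $\delta(m)$ meets $(ED)^m$. The same lemma gives $S^{m-1}=S^{m-1}\cdot1\subseteq(S')^m$, so the class does not meet $S^{m-1}$. Thus different values of $m$ count different classes, and
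\[
\sum_{m\leq n}\delta(m)\leq\kappa\Bigl(\bigcup_{m\leq n}(ED)^m\Bigr).
\]
Each element of this union can be written as $a^ib^j\zeta^k$ with $|i|,|j|\leq n$ and $|k|=O(n^2)$. Conjugation by $a$ and by $b$ changes $k$ by $\pm ej$ and $\pm ei$ respectively. So each pair $(i,j)\neq(0,0)$ accounts for at most $e\gcd(i,j)$ classes. The pairs with $ij=0$ account for $O(n^2)$ classes in all, and
\[
\sum_{1\leq i,j\leq n}\gcd(i,j)\leq\sum_{d\leq n}d\,(n/d)^2=O(n^2\log n).\qedhere
\]
\end{proof}

For the lower bound we must control conjugation by the whole of $G$. This is possible because conjugation preserves divisibility in $L$.

\begin{lemma}\label{lem:lower}
There is $\varepsilon>0$ such that, for all $n\geq2$,
\[
\delta(n)\geq\varepsilon\sum_{\substack{i,j\geq1\\ i+j=n}}\gcd(i,j).
\]
\end{lemma}
\begin{proof}
Consider the set
\[
Y_n=\bigl\{a^ib^j\zeta^{1+ql}\bigm| i,j\geq1,\ i+j=n,\ 0\leq l<\gcd(i,j)\bigr\}.
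\]
Since $1+ql\leq qn$, it is contained in $(ED)^n\subseteq S^n$. Every conjugate of an element of $Y_n$ lies in $N\setminus N_0$ and has norm $nM$. No element of $(S')^n$ has both properties. Indeed, a product of elements of $ED'$ lies in $N_0$, while a product which lies in $N$ and has a factor in $W$ has norm less than $nM$, by Lemma \ref{lem:norm}. Hence $\delta(n)\geq\kappa(Y_n)$.

For $i+j=n$, the Baker--Campbell--Hausdorff formula gives
\begin{equation}\label{eq:log}
\begin{aligned}
\log(a^ib^j\zeta^k)&=iMA+jMB+(k+eij/2)Z\\
&=nMA+jMX+(k+eij/2)Z.
\end{aligned}
\end{equation}
In particular, distinct parameters give distinct elements of $Y_n$. It remains to bound, independently of $n$, the number of elements of $Y_n$ in a conjugacy class of $N$.

The vectors $MA$, $MB$, $MX$ and $Z$ lie in $L$. Since $L$ is finitely generated, $X\notin\fz$ and $Z\neq0$, there are positive integers $u$ and $v$ with
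\[
\{t\in\Q\mid tMX\in L+\fz\}=\tfrac1u\Z,\qquad\{t\in\Q\mid tZ\in L\}=\tfrac1v\Z .
\]
Suppose that $g\in N$ conjugates $a^ib^j\zeta^k\in Y_n$ to $a^{i'}b^{j'}\zeta^{k'}\in Y_n$. The linear map $\Ad g-1$ sends $L$ into $L$, sends $X$ into $\fz$, and kills $Z$. The second line of \eqref{eq:log} therefore gives
\[
(j'-j)MX\in n(\Ad g-1)(MA)+\fz\subseteq nL+\fz .
\]
So $j'-j\in\frac nu\Z$, and at most $u$ values of $j$ occur in one class. If $j'=j$, the first line of \eqref{eq:log} gives
\[
(k'-k)Z=(\Ad g-1)(iMA+jMB)\in\gcd(i,j)L ,
\]
so $k'-k\in\frac{\gcd(i,j)}v\Z$. The exponents $k$ lie in an interval of length less than $q\gcd(i,j)$, so for each $j$ at most $qv$ of them occur in one class. Thus a conjugacy class of $G$ contains at most $[G:N]uqv$ elements of $Y_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nilp}]
Let $\varphi$ be Euler's function. Since $\gcd(i,j)=\sum_{d\mid i,\,d\mid j}\varphi(d)$, Lemma \ref{lem:lower} gives
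\[
\sum_{m\leq n}\delta(m)\geq\varepsilon\sum_{1\leq i,j\leq n/2}\gcd(i,j)
=\varepsilon\sum_{d\leq n/2}\varphi(d)\Bigl\lfloor\frac n{2d}\Bigr\rfloor^2
\geq\frac{\varepsilon n^2}{16}\sum_{d\leq n/2}\frac{\varphi(d)}{d^2}.
\]
The last sum is comparable to $\log n$. With Lemma \ref{lem:upper}, we obtain $\sum_{m\leq n}\delta(m)\asymp n^2\log n$. By Lemma \ref{lem:series}\eqref{item:log}, the conjugacy growth series for $S$ and $S'$ cannot both be rational. Both have polynomially bounded integer coefficients, so the P\'olya--Carlson theorem completes the proof.
\end{proof}

\begin{corollary}\label{cor:qp}
A finitely generated linear or virtually solvable group is virtually abelian if and only if $c_S$ is eventually quasi-polynomial for every finite symmetric generating set $S$.
\end{corollary}
\begin{proof}
For a virtually abelian group the series is rational \cite{Evetts} and has polynomially bounded coefficients. Conversely, a finitely generated linear or virtually solvable group has exponential conjugacy growth unless it is virtually nilpotent \cite{BC,BCLM}. So the group is virtually nilpotent, and Theorem \ref{thm:nilp} applies.
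\end{proof}

\subsection{Groups with an affine representation}

The next result makes no assumption on the kernel of the representation.

\begin{theorem}\label{thm:affine}
Suppose that $G$ has an affine representation $\pi\colon N\to\Aff(K)$ such that either $K$ has positive characteristic or the multiplier group $\Lambda$ is virtually cyclic. Then the conjugacy growth series of $G$ is irrational with respect to some finite symmetric weighted generating set.
\end{theorem}

By Lemma \ref{lem:global} we may assume that $K$ is a global field. Choose $a\in N$ whose multiplier $\alpha$ has infinite order. Let $b$ be the conjugate of $a$ by an element of $N$ acting as a non-trivial translation. Then $\bar a=\bar b\neq0$, so $a$ and $b$ are aligned. Choose the coordinate on $K$ so that $\pi(a)$ fixes $0$ and $\pi(b)$ fixes $1$.

\begin{proposition}\label{prop:many}
There are arbitrarily large $M$ for which $T=\{a^M,b^M\}$ has the following property: for some constant $d$ and infinitely many admissible $n$, we have $\kappa(T^n)\geq2^n/n^d$.
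\end{proposition}
\begin{proof}
Put $\beta=\alpha^M$. Encode a word of length $n$ over $T$ by $\epsilon=(\epsilon_0,\ldots,\epsilon_{n-1})\in\{0,1\}^n$, with $0$ for $a^M$ and $1$ for $b^M$. The word acts on $K$ as
\[
x\mapsto\beta^nx+P_\epsilon,\qquad\text{where}\quad P_\epsilon=(1-\beta)\sum_{i=0}^{n-1}\epsilon_i\beta^i .
\]
Conjugation by $x\mapsto ux+r$ replaces $P_\epsilon$ by $uP_\epsilon+(1-\beta^n)r$. Let $\cO\subseteq K$ be a subring containing the coefficients of all elements of $\pi(N)$, and put $\cO_n=\cO/(1-\beta^n)\cO$. If two words are conjugate in $N$, then the images of the corresponding elements $P_\epsilon$ in $\cO_n$ lie in the same $\Lambda$-orbit. It therefore suffices to choose $\cO$, $M$ and infinitely many admissible $n$ so that both of the following are bounded by a polynomial in $n$:
\begin{enumerate}
\item[(i)] the order of the image of $\Lambda$ in $\cO_n^\times$;
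\item[(ii)] the size of each fibre of the map $\{0,1\}^n\to\cO_n$, $\epsilon\mapsto P_\epsilon$.
\end{enumerate}

\emph{Case 1: $K$ has characteristic $p>0$.} Since $N$ is finitely generated, we may take $\cO$ to be the valuation ring of any place outside a certain finite set. Let $v$ be the normalised valuation, and let $q$ be the order of the residue field. Take $M$ to be any multiple of $q-1$, so that $e=v(1-\beta)$ is positive. Take $n$ to be a large power of $p$. Then $1-\beta^n=(1-\beta)^n$ has valuation $ne$.

Choose $j$ with $ne\leq p^j<pne$. Every $u\in\cO^\times$ satisfies
\[
v\bigl(u^{(q-1)p^j}-1\bigr)=p^j\,v(u^{q-1}-1)\geq ne .
\]
So $\cO_n^\times$ has exponent $O(n)$. As $\Lambda$ is finitely generated and abelian, this bounds (i).

For (ii), write $P_\epsilon-P_{\epsilon'}=(1-\beta)f(\beta)$, where $f=\sum(\epsilon_i-\epsilon_i')t^i\in\F_p[t]$ has degree less than $n$. If $f\neq0$, then $v(f(\beta))$ is $e$ times the order of vanishing of $f$ at $1$. Hence $P_\epsilon$ and $P_{\epsilon'}$ agree in $\cO_n$ only if $f$ is a scalar multiple of $(1-t)^{n-1}$. Since $\epsilon$ and $f$ determine $\epsilon'$, each fibre has at most $p$ elements.

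\emph{Case 2: $K$ is a number field and $\Lambda$ is virtually cyclic.} Take $\cO$ to be the ring of $\Sigma$-integers, for a sufficiently large finite set of places $\Sigma$ containing the archimedean ones. For all large $M$ we have $|\beta|_\nu<1/2$ at some place $\nu$, and then the $2^n$ elements $P_\epsilon$ are distinct in $K$. The subgroup $\langle\beta\rangle$ has finite index in $\Lambda$, and $\beta^n=1$ in $\cO_n$. So (i) is $O(n)$.

Let $\Sigma_1=\{\nu\in\Sigma\mid|\beta|_\nu=1\}$. The element $\beta^6$ lies in the compact group $\prod_{\nu\in\Sigma_1}\{x\in K_\nu\mid|x|_\nu=1\}$, so infinitely many of its positive powers lie in any given neighbourhood of $1$. Thus there are infinitely many $n\equiv1\pmod6$ with
\[
|1-\beta^n|_\nu\geq\tfrac12|1-\beta|_\nu>0\qquad\text{for all }\nu\in\Sigma_1 .
\]
For such $n$, suppose that $P_\epsilon-P_{\epsilon'}=(1-\beta^n)r$ with $r\in\cO$. Summing a geometric series shows that $|r|_\nu=O(1)$ for $\nu\in\Sigma\setminus\Sigma_1$. The choice of $n$ gives $|r|_\nu=O(n)$ for $\nu\in\Sigma_1$. Only polynomially many $\Sigma$-integers satisfy these bounds, because multiplication by a single positive integer of polynomial size turns them all into algebraic integers with polynomially bounded conjugates. Since $\epsilon$ and $r$ determine $\epsilon'$, this bounds (ii).
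\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:affine}]
Choose $M$ as in Proposition \ref{prop:many}, large enough for Proposition \ref{prop:isolate}, and let $S$ and $S'$ be the resulting generating sets. Put $f(n)=c_S(n)-c_{S'}(n)$ for admissible $n$, and $f(n)=0$ otherwise. For admissible $n$ we have $f(n)=\kappa(T^n\cup T^{-n})$, so
\[
\kappa(T^n)\leq f(n)\leq2\kappa(T^n).
\]
Cyclic permutations of a word are conjugate in $G$. A word of length $n$ which is not a proper power has $n$ distinct cyclic permutations, and at most $2^{n/2+1}$ words of length $n$ over $T$ are proper powers. Hence
\[
\kappa(T^n)\leq2^n/n+2^{n/2+1},
\]
and $f(n)=o(2^n)$. Proposition \ref{prop:many} now gives $\limsup f(n)^{1/n}=2$. By Lemma \ref{lem:series}\eqref{item:exp}, the conjugacy growth series for $S$ and $S'$ are not both rational.
\end{proof}

\begin{corollary}\label{cor:classes}
Let $G$ belong to one of the classes listed in Theorem \ref{B}. If $G$ is not virtually abelian, then its conjugacy growth series is irrational with respect to some finite symmetric weighted generating set.
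\end{corollary}
\begin{proof}
By Theorem \ref{thm:nilp} we may assume that $G$ is not virtually nilpotent. We check the hypothesis of Theorem \ref{thm:affine} in each case.

A non-abelian free group maps onto the subgroup of $\Aff(\F_2(t))$ generated by $x\mapsto tx$ and $x\mapsto x+1$. So a large group has an affine representation in characteristic $2$.

If $G$ is virtually nilpotent-by-cyclic, Theorem \ref{thm:Groves} gives an affine representation, and we may assume that $N$ has a nilpotent normal subgroup $N_1$ with cyclic quotient. If $\pi(N_1)$ contained an element with multiplier $u\neq1$, then by normality it would also contain a non-trivial translation, and the iterated commutators of these two elements would be non-trivial. So $\pi(N_1)$ consists of translations, and $\Lambda$ is cyclic.

If $G$ is virtually solvable and linear in characteristic $p>0$, then by the Lie--Kolchin--Mal'cev theorem we may take an affine representation with $N$ triangularisable. Then $[N,N]$ is a $p$-group. Its image is a non-trivial group of translations, so $K$ has characteristic $p$.

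Finally, a finitely generated Coxeter group is large or virtually abelian \cite{MV}. The fundamental group of a closed $3$-manifold is large or virtually abelian-by-cyclic, by geometrisation and the work of Agol and Wise (see \cite{AFW}).
\end{proof}

\subsection{Groups satisfying the Tits alternative}

We can now prove Theorem \ref{C}. By Tits' theorem \cite{Tits}, its hypothesis holds for finitely generated linear groups over any field.

\begin{theorem}\label{thm:full}
Let $G$ be a finitely generated group which is virtually solvable or contains a non-abelian free subgroup. The following are equivalent.
\begin{enumerate}
\item $G$ is virtually abelian.
\item For every finite weighted generating set, the conjugacy growth series of $G$, and the relative and coset growth series of every subgroup, are rational.
\item For every finite symmetric weighted generating set, the conjugacy growth series of $G$ and the relative growth series of every subgroup are rational.
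\end{enumerate}
\end{theorem}
\begin{proof}
The implication from (1) to (2) is Theorems A, B and C of \cite{Evetts}, and (2) clearly implies (3). Assume (3). By Lemma \ref{lem:free}, $G$ is virtually solvable. If it is not virtually nilpotent, then Theorem \ref{thm:Groves} and Lemma \ref{lem:global} give an affine representation over a global field. Its multiplier group is virtually cyclic by Proposition \ref{prop:relative}, and this contradicts Theorem \ref{thm:affine}. So $G$ is virtually nilpotent, and by Theorem \ref{thm:nilp} it is virtually abelian.
\end{proof}

\begin{remark}\label{rem:open}
For virtually solvable groups, relative growth is needed only when there are affine representations, and all of them have characteristic zero and multiplier group of rank at least $2$. An example is $\Z[1/6]\rtimes\Z^2$, with $\Z^2$ acting through multiplication by $2$ and by $3$. Its conjugacy classes with multiplier $2^n$ correspond to the orbits of $\langle2,3\rangle$ on $\Z/(2^n-1)\Z$. To bound the quantity (i) in the proof of Proposition \ref{prop:many}, we would need to control the order of $3$ modulo $2^n-1$. We leave open whether conjugacy growth alone suffices in Theorem \ref{thm:full} for all solvable groups, or for all linear groups.
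\end{remark}

\begin{thebibliography}{99}

\bibitem{AC} Y. Antol\'in and L. Ciobanu, \emph{Formal conjugacy growth in acylindrically hyperbolic groups}, Int. Math. Res. Not. (2017), 121--157.

\bibitem{AFW} M. Aschenbrenner, S. Friedl and H. Wilton, \emph{3-manifold groups}, European Mathematical Society, 2015.

\bibitem{Babenko} I. K. Babenko, \emph{Closed geodesics, asymptotic volume, and characteristics of group growth}, Math. USSR-Izv. \textbf{33} (1989), 1--37.

\bibitem{Benson} M. Benson, \emph{Growth series of finite extensions of $\Z^n$ are rational}, Invent. Math. \textbf{73} (1983), 251--269.

\bibitem{Bodart} C. Bodart, \emph{Intermediate geodesic growth in virtually nilpotent groups}, arXiv:2306.10381.

\bibitem{Breuillard} E. Breuillard, \emph{On uniform exponential growth for solvable groups}, Pure Appl. Math. Q. \textbf{3} (2007), 949--967.

\bibitem{BC} E. Breuillard and Y. Cornulier, \emph{On conjugacy growth for solvable groups}, Illinois J. Math. \textbf{54} (2010), 389--395.

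\bibitem{BCLM} E. Breuillard, Y. Cornulier, A. Lubotzky and C. Meiri, \emph{On conjugacy growth of linear groups}, Math. Proc. Cambridge Philos. Soc. \textbf{154} (2013), 261--277.

\bibitem{Carlson} F. Carlson, \emph{\"Uber Potenzreihen mit ganzzahligen Koeffizienten}, Math. Z. \textbf{9} (1921), 1--13.

\bibitem{CE} L. Ciobanu and A. Evetts, \emph{Rational sets in virtually abelian groups: languages and growth}, arXiv:2205.05621.

\bibitem{CEH} L. Ciobanu, A. Evetts and M.-C. Ho, \emph{The conjugacy growth of the soluble Baumslag--Solitar groups}, New York J. Math. \textbf{26} (2020), 473--495.

\bibitem{DS} M. Duchin and M. Shapiro, \emph{The Heisenberg group is pan-rational}, Adv. Math. \textbf{346} (2019), 219--263.

\bibitem{Evetts} A. Evetts, \emph{Rational growth in virtually abelian groups}, Illinois J. Math. \textbf{63} (2019), 513--549; arXiv:1808.06371.

\bibitem{EvettsHeis} A. Evetts, \emph{Conjugacy growth in the higher Heisenberg groups}, Glasg. Math. J. \textbf{65} (2023), S148--S169; arXiv:2111.06443.

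\bibitem{EL} A. Evetts and M. Lathouwers, \emph{Twisted conjugacy growth series of virtually abelian groups}, arXiv:2410.18753.

\bibitem{GY} I. Gekhtman and W. Yang, \emph{Counting conjugacy classes in groups with contracting elements}, J. Topol. \textbf{15} (2022), 620--665.

\bibitem{Groves} J. R. J. Groves, \emph{Soluble groups with every proper quotient polycyclic}, Illinois J. Math. \textbf{22} (1978), 90--95.

\bibitem{MV} G. A. Margulis and \`E. B. Vinberg, \emph{Some linear groups virtually having a free quotient}, J. Lie Theory \textbf{10} (2000), 171--180.

\bibitem{Osin} D. Osin, \emph{Small cancellations over relatively hyperbolic groups and embedding theorems}, Ann. of Math. (2) \textbf{172} (2010), 1--39.

\bibitem{PS} M. Pollicott and R. Sharp, \emph{Growth series for the commutator subgroup}, Proc. Amer. Math. Soc. \textbf{124} (1996), 1329--1335.

\bibitem{Rivin} I. Rivin, \emph{Growth in free groups (and other stories)}, arXiv:math/9911076.

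\bibitem{Segal} D. Segal, \emph{Polycyclic groups}, Cambridge University Press, 1983.

\bibitem{Stoll} M. Stoll, \emph{Rational and transcendental growth series for the higher Heisenberg groups}, Invent. Math. \textbf{126} (1996), 85--109.

\bibitem{Tits} J. Tits, \emph{Free subgroups in linear groups}, J. Algebra \textbf{20} (1972), 250--270.

\bibitem{Vandeputte} L. Vandeputte, \emph{Irrationality of the conjugacy growth on Heisenberg groups}, arXiv:2610.37334.

\end{thebibliography}

\end{document}
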